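\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Mf}{M^{\mathrm{fill}}}
\DeclareMathOperator{\Div}{div}
\def\madm{m_{\mathrm{ADM}}}
\def\miso{m_{\mathrm{iso}}}
\def\mh{m_{\mathrm{Haw}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{outline}{Outline}

\begin{document}

\title[A variational proof of lower semicontinuity of mass]{A variational proof of the lower semicontinuity of mass under $C^0$ convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui and Lee proved that if asymptotically flat 3-manifolds with nonnegative scalar curvature and outermost minimal boundary converge in the pointed $C^0$ sense to an asymptotically flat space, then the isoperimetric mass of that space is at most the liminf of the ADM masses. We give a short proof. Their modified weak mean curvature flow is replaced by a minimization problem for which a nontrivial solution would violate Huisken and Ilmanen's bound on the Hawking mass. This yields an isoperimetric inequality with universal constants, which passes directly to $C^0$ limits.
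\end{abstract}

\maketitle

\section{Introduction}

Extending a result of J.~Jauregui for $C^2$ convergence \cite{J}, Jauregui and D.~Lee showed in \cite{JL} that total mass cannot jump up in a $C^0$ limit. To state their theorem, let an \emph{exterior region} be a smooth asymptotically flat\footnote{That is, connected and complete, with compact boundary and one end, with $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ in the end for some $\tau>\frac12$, and with integrable scalar curvature.} 3-manifold that has nonnegative scalar curvature, empty or minimal boundary, and no closed minimal surface in its interior.

\begin{thm}[Lower semicontinuity of mass \cite{JL}]\label{thm:main}
Suppose that pointed exterior regions $(M_i,g_i,p_i)$ converge in the pointed $C^0$ Cheeger--Gromov sense to a pointed $C^0$ asymptotically flat 3-manifold $(N,h,q)$. Then Huisken's isoperimetric mass of the limit satisfies
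\[ \miso(N,h)\le\liminf_{i\to\infty}\madm(M_i,g_i). \]
\end{thm}

When $(N,h)$ is asymptotically flat in the smooth sense, $\madm(N,h)\le\miso(N,h)$ by an observation of P.~Miao based on \cite{FST}, so the ADM mass is itself lower semicontinuous.

The proof in \cite{JL} starts from G.~Huisken and T.~Ilmanen's bound on the Hawking mass \cite{HI}. The work lies in converting that bound into a volume estimate that is uniform in $i$. Following an idea of Huisken, this is done there by mean curvature flow. It takes B.~White's regularity theory for the level set flow \cite{W}, a modified flow that freezes small components, convexity properties of the Schwarzschild isoperimetric profile, control of isoperimetric ratios and constants, and H.~Bray's Penrose inequality for disconnected horizons \cite{B}.

Our proof starts from the same bound but uses none of these further ingredients. It goes through the inequality below. Call a point of $(M,g)$ \emph{$\rho$-thick} if it is the center of a coordinate ball $\{|y|<\rho\}\subset M$ on which $\frac12\delta\le g\le2\delta$, where $\delta$ is the Euclidean metric.

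\begin{thm}[Isoperimetric inequality for thick sets]\label{thm:iso}
There is a universal constant $C>0$ with the following property. Let $(M,g)$ be an exterior region of ADM mass $m$, and let $\rho>Cm$. If $\Omega\subset M$ is a bounded open set of finite perimeter $P(\Omega)$, all of whose points are $\rho$-thick, then
\[ |\Omega|\le\frac{1}{6\sqrt\pi}\big(P(\Omega)+4\pi\rho^2\big)^{3/2}+\frac m2\,P(\Omega). \]
\end{thm}

Volume, perimeter, and thickness involve only the $C^0$ geometry near $\Omega$, so Theorem~\ref{thm:main} will follow in a few lines.

The idea of proving an isoperimetric inequality by estimating the mean curvature of a minimizer is well established; see B.~Kleiner \cite{K}, and see Bray's thesis \cite{Bthesis} for its link with Hawking mass. The closest earlier argument is that of O.~Chodosh, M.~Eichmair, Y.~Shi, and H.~Yu \cite[Appendix C]{CESY}, who prove $\miso\le\madm$ by applying the Hawking mass bound to large isoperimetric regions (see also \cite{BF1}). That argument concerns the asymptotics of one fixed manifold, and does not supply the uniformity needed in Theorem~\ref{thm:main}. Later work such as \cite{JL2,BFM,BF2} relies on the flow argument of \cite{JL}, and we know of no earlier proof of Theorem~\ref{thm:main} that avoids it. The new ingredient here is the choice of functional, a variant of M.~Gromov's $\mu$-bubble functional \cite{G} that is nonlinear in the perimeter.

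\begin{outline}
Sections \ref{sec:def} and \ref{sec:hawking} collect the definitions and the results that we quote. Section~\ref{sec:idea} explains the choice of functional, and Section~\ref{sec:hulls} proves three lemmas about its minimizers. The last two sections prove Theorems \ref{thm:iso} and~\ref{thm:main}.
\end{outline}

\section{Definitions and notation}\label{sec:def}

A \emph{region} is a bounded set of finite perimeter, possibly empty. Regions that differ by a null set are identified. We write $P$ for perimeter and $|\cdot|$ for the volume of a region or the area of a surface, indicating the metric by a subscript when necessary.

\begin{definition}
A smooth 3-manifold $N$, possibly with boundary, with a continuous metric $h$ is \emph{$C^0$ asymptotically flat} if the complement of a compact set has coordinates $x$, ranging over the exterior of a ball in $\R^3$, in which $h_{ij}-\delta_{ij}=O(|x|^{-\tau})$ for some $\tau>0$.

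We say that $(M_i,g_i,p_i)\to(N,h,q)$ in the \emph{pointed $C^0$ Cheeger--Gromov sense} if for each $r>0$ there are an open set $U\supset B_h(q,r)$ and, for large $i$, smooth embeddings $\Phi_i:U\to M_i$ such that $\Phi_i(U)\supset B_{g_i}(p_i,r)$ and $\Phi_i^*g_i\to h$ uniformly on $U$.
\end{definition}

\begin{definition}[Huisken \cite{H}, in the form used in \cite{JL}]
The \emph{isoperimetric mass} of $(N,h)$ is
\[ \miso(N,h)=\sup_{\{\Omega_j\}}\ \limsup_{j\to\infty}\ \frac{2}{P(\Omega_j)}\left(|\Omega_j|-\frac{P(\Omega_j)^{3/2}}{6\sqrt\pi}\right). \]
The supremum is over \emph{exhaustions}, meaning sequences of open regions that eventually contain each compact subset of $N$. The boundary $\partial N$ does not count toward the perimeter.
\end{definition}

We use the basic theory of sets of finite perimeter \cite{M}: compactness, lower semicontinuity, the Euclidean isoperimetric inequality and its relative version in a ball, and the inequality
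\begin{equation}\label{eq:submod}
P(Y\cup Z)+P(Y\cap Z)\le P(Y)+P(Z).
\end{equation}
We also use the following classical regularity results; see \cite[Part III]{M}, and \cite[Theorem 1.3]{HI} with the references given there.

\begin{thm}[Regularity]\label{thm:reg}
Let $E$ be a region in a smooth Riemannian 3-manifold without boundary.
\begin{enumerate}
\item[(a)] If there is a constant $\Lambda$ such that $P(E)\le P(Z)+\Lambda|E\triangle Z|$ for all regions $Z$, then $E$ is an open set with $C^{1,\alpha}$ boundary.
\item[(b)] Suppose that, within some open set, $E$ minimizes perimeter subject to containing a given open set $F$ with smooth boundary. Then in that open set, $\partial E$ is $C^{1,1}$, and $\partial E\sm\partial F$ is a smooth minimal surface.
\end{enumerate}
\end{thm}

\section{Huisken and Ilmanen's bound on the Hawking mass}\label{sec:hawking}

From now through Section~\ref{sec:proof-iso}, $(M,g)$ is an exterior region of ADM mass $m$. By \cite[Lemma 4.1]{HI}, $M$ is diffeomorphic to $\R^3\sm W$, where $W$ is a finite, possibly empty, union of smooth open balls with disjoint closures. We put the balls back and extend $g$ smoothly over them in any way, obtaining $\Mf=M\cup W\cong\R^3$. Regions are taken in $\Mf$, and they may cut through $W$.

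The \emph{Hawking mass} of a closed surface $\Sigma$ with mean curvature $H$ is
\[ \mh(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma H^2\right). \]
Scalar curvature enters our argument only through the next theorem.

\begin{thm}[Huisken--Ilmanen \cite{HI}]\label{thm:HI}
We have $m\ge0$. Moreover, let $G$ be an open region whose boundary is a connected $C^{1,1}$ surface in the interior of $M$. If $G$ is \emph{outward-minimizing}, meaning that $P(G)\le P(Z)$ for all regions $Z\supset G$, then $\mh(\partial G)\le m$.
\end{thm}

This is the outcome of \cite[Sections 5--7]{HI}, and it is quoted in \cite{JL} as well. For the full range of decay rates $\tau>\frac12$, see \cite[Sections 2 and 4]{BFM}.

\section{Idea of the proof}\label{sec:idea}

Theorem~\ref{thm:iso} asserts that $|\Omega|\le f(P(\Omega))$, where
\begin{equation}\label{eq:f}
f(A)=\frac{(A+4\pi\rho^2)^{3/2}}{6\sqrt\pi}+\frac m2A,
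\qquad\text{so that}\qquad
f'(4\pi s^2)=\frac{\sqrt{s^2+\rho^2}+m}{2}.
\end{equation}
We take a cutoff function $w$ supported in $\Omega$ and minimize $f(P(E))-\int_Ew$ over all regions $E$. A minimizer is automatically outward-minimizing, and its boundary has mean curvature $w/f'(P(E))$. This is so small that any component with area large compared to $m^2$ has Hawking mass greater than $m$, which is impossible.

The key difficulties in \cite{JL} are components of small area and the lack of control on $M$ far from $\Omega$. The functional handles both. Because $w$ vanishes outside $\Omega$ and $M$ has no interior minimal surfaces, each relevant boundary component passes through a thick point. Because of the shift $4\pi\rho^2$ in $f$, its mean curvature is at most $2/\rho$, however small $E$ may be. Together these force its area to be at least of order $\rho^2$. We never need to know where the rest of it lies.

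\section{Properties of $\Lambda$-hulls}\label{sec:hulls}

It is convenient to name the inequality that our minimizers satisfy.

\begin{definition}
Let $\Lambda\ge0$. A region $E$ is a \emph{$\Lambda$-hull} if
\begin{equation}\label{eq:hull}
P(E)\le P(Z)+\Lambda|E\sm Z|\qquad\text{for all regions }Z.
\end{equation}
\end{definition}

Taking $Z\supset E$ shows that a $\Lambda$-hull is outward-minimizing. By Theorem~\ref{thm:reg}(a), it is an open set with $C^{1,\alpha}$ boundary, so it has finitely many components, with disjoint closures.

\begin{lemma}\label{lem:comp}
Each component $F$ of a $\Lambda$-hull $E$ is a $\Lambda$-hull with connected boundary.
\end{lemma}

\begin{proof}
Apply \eqref{eq:hull} to $(E\sm F)\cup Z$ and use $P(E)=P(E\sm F)+P(F)$. This gives \eqref{eq:hull} for $F$. Since $\Mf\cong\R^3$, the outer component $\Sigma$ of $\partial F$ bounds a region containing $F$. Hence $P(F)\le|\Sigma|$, and so $\partial F=\Sigma$.
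\end{proof}

Next is the standard density estimate. An estimate of this kind is used in \cite{J,JL} to confine minimizing hulls.

\begin{lemma}\label{lem:area}
There is a universal $\theta\in(0,1)$ such that if $F$ is a $(2/\rho)$-hull and $\partial F$ contains a $\rho$-thick point, then $P(F)\ge4\pi(\theta\rho)^2$.
\end{lemma}

\begin{proof}
For $t<\rho$, let $B_t$ be the coordinate ball of radius $t$ about the thick point. Let $Y$ be either $F$ or its complement, and put $v(t)=|Y\cap B_t|_\delta>0$. Comparing $F$ with $F\sm B_t$ or $F\cup B_t$, respectively, we get
\[ |\partial F\cap B_t|_g\le|Y\cap\partial B_t|_g+\frac2\rho\,|Y\cap B_t|_g \]
for almost every $t$. Areas for $g$ and $\delta$ agree within a factor of $2$, and volumes within a factor of $3$, so $|\partial F\cap B_t|_\delta\le4v'+12v/\rho$. Therefore $P_\delta(Y\cap B_t)\le5v'+12v/\rho$.

Write $v=\frac{4\pi}{3}u^3$, so that $u$ is nondecreasing and $0<u(t)\le t$. The Euclidean isoperimetric inequality $4\pi u^2\le P_\delta(Y\cap B_t)$ now gives
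\[ 1\le5u'+4u/\rho. \]
Thus $u'\ge\frac1{10}$ almost everywhere on $(0,\rho/8)$. It follows that $F$ and its complement each occupy at least $10^{-3}$ of the Euclidean volume of $B_{\rho/8}$. The relative isoperimetric inequality in this ball proves the lemma.
\end{proof}

We will need two comparisons with a smooth bounded open set $D$. Extend its outward unit normal to a smooth vector field $X$ with $|X|\le1$. Then $P(Y)\ge\int_Y\Div X$ for every region $Y$, with equality for $Y=D$. By \eqref{eq:submod}, every region $Z$ therefore satisfies
\begin{equation}\label{eq:compare}
P(Z\cup D)\le P(Z)+\int_{D\sm Z}\Div X,
\qquad
P(Z\cap D)\le P(Z)-\int_{Z\sm D}\Div X.
\end{equation}
If $\partial D$ is a large coordinate sphere, we may take $X$ outside $D$ to be the unit normal of the coordinate spheres, which are mean-convex. Hence
\begin{equation}\label{eq:cut}
P(Z\cap D)\le P(Z)\qquad\text{if $\partial D$ is a sufficiently large coordinate sphere.}
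\end{equation}

The last lemma extends Theorem~\ref{thm:HI} to surfaces that may cross $\partial M$. It is immediate when $\partial M$ is empty. In general we jump over the horizon, as in \cite[Section 6]{HI}.

\begin{lemma}\label{lem:horizon}
Let $F\not\subset W$ be a connected, outward-minimizing open region with smooth connected boundary. Then $\partial F$ is not minimal, and $\mh(\partial F)\le m$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut} and compactness, there is a region $E$ of least perimeter containing $F\cup W$. Applying the first inequality in \eqref{eq:compare} with $D=W$ and with $D=F$, we find a constant $\Lambda$ such that, for all regions $Z$,
\[ P(E)\le P(Z\cup F\cup W)\le P(Z)+\Lambda|E\sm Z|. \]
So $E$ is a $\Lambda$-hull. Let $G$ be its component containing $F$. By Lemma~\ref{lem:comp}, $G$ is outward-minimizing and $\partial G$ is connected. Also $\partial G\subset M$, since $W\subset E$.

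Suppose that $\partial G$ touches the boundary of a component $W'$ of $W$. Then $W'\subset G$. Now $\partial W'$ is minimal, and $\partial G$ has $H\ge0$ weakly because $G$ is outward-minimizing. The strong maximum principle\footnote{Near a contact point, $\partial G$ is the graph over $\partial W'$ of a nonnegative $C^1$ weak supersolution of a linear elliptic equation in divergence form with bounded coefficients. The weak Harnack inequality \cite[Theorem 8.18]{GT} shows that this function vanishes near any of its zeros.} gives $G=W'$, contrary to $F\not\subset W$. Thus $\partial G$ lies in the interior of $M$. Consequently it is not minimal, and $\mh(\partial G)\le m$ by Theorem~\ref{thm:HI}. Here $\partial G$ is $C^{1,1}$ by Theorem~\ref{thm:reg}(b), since the only obstacle near it is $F$.

The mean curvature of $\partial G$ vanishes off $\partial F$, and it equals that of $\partial F$ almost everywhere on $\partial G\cap\partial F$. Since $F$ is outward-minimizing, we conclude that
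\[ \int_{\partial F}H^2\ge\int_{\partial G}H^2>0\qquad\text{and}\qquad|\partial F|\le|\partial G|. \]
So $\partial F$ is not minimal, and $\mh(\partial F)\le\max\{0,\mh(\partial G)\}\le m$.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:proof-iso}

Let $C=4/\theta$, with $\theta$ from Lemma~\ref{lem:area}, and let $f$ be as in \eqref{eq:f}. Since $m\ge0$, the function $f$ is positive, and $f'$ is increasing and at least $\rho/2$. Fix $w\in C_c^\infty(\Omega)$ with $0\le w\le1$, and for regions $Z\subset\Mf$ define
\[ J(Z)=f(P(Z))-\int_Zw. \]
By \eqref{eq:cut}, a minimizing sequence for $J$ may be taken inside a fixed coordinate sphere enclosing $\Omega$. Its perimeters are bounded, so by compactness and lower semicontinuity $J$ has a minimizer $E$.

If $P(Z)<P(E)$, then $J(E)\le J(Z)$ gives
\[ \frac\rho2\big(P(E)-P(Z)\big)\le f(P(E))-f(P(Z))\le\int_Ew-\int_Zw\le|E\sm Z|. \]
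Hence $E$ is a $(2/\rho)$-hull, and in particular $\partial E$ is $C^{1,\alpha}$. The first variation of $J$ shows that $\partial E$ is a weak solution of
\begin{equation}\label{eq:EL}
H=\frac{w}{f'(P(E))},
\end{equation}
so it is smooth by elliptic regularity.

We claim that $w=0$ on $E$. If not, some component $F$ of $E$ meets $\Omega$, so $F\not\subset W$. By Lemma~\ref{lem:comp}, $F$ is a $(2/\rho)$-hull with connected boundary. By Lemma~\ref{lem:horizon}, $\partial F$ is not minimal, so by \eqref{eq:EL} it contains a point of $\Omega$, which is $\rho$-thick. Writing $P(F)=4\pi s^2$, we obtain from Lemma~\ref{lem:area} that $s\ge\theta\rho>4m$. Note that $\rho>4m$ as well.

Since $P(F)\le P(E)$, equations \eqref{eq:EL} and \eqref{eq:f} show that on $\partial F$,
\[ H^2\le\frac{1}{f'(4\pi s^2)^2}\le\frac{4}{s^2+2ms+\rho^2}. \]
Therefore
\begin{align*}
\mh(\partial F)-m&\ge\frac s2\left(1-\frac{s^2}{s^2+2ms+\rho^2}\right)-m\\
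&=\frac{\rho^2(s-4m)+s(\rho^2-8m^2)}{4(s^2+2ms+\rho^2)}>0.
\end{align*}
This contradicts Lemma~\ref{lem:horizon} and proves the claim.

It follows that $J(\Omega)\ge J(E)=f(P(E))>0$, that is, $\int_\Omega w<f(P(\Omega))$. Taking the supremum over $w$ gives $|\Omega|\le f(P(\Omega))$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Let $m_i=\madm(M_i,g_i)\ge0$ and $m=\liminf m_i$. We may assume that $m<\infty$ and, passing to a subsequence, that $m_i\to m$. Fix $\rho>Cm$, and define $f$ by \eqref{eq:f}. Choose $R$ so large that $\{|x|\ge R-\rho\}$ lies in the asymptotically flat chart of $N$ and $\frac23\delta\le h\le\frac32\delta$ there. Let $K$ be the compact set $N\sm\{|x|>R\}$, and let $a$ be the $h$-area of $\{|x|=R\}$.

Let $\Omega\supset K$ be an open region in $N$, and put $\Omega'=\Omega\sm K$, so that $P_h(\Omega')=P_h(\Omega)+a$. The closed Euclidean $\rho$-neighborhood $L$ of $\Omega'$ is a compact subset of $\{|x|\ge R-\rho\}$. By hypothesis, there are embeddings $\Phi_i$ of a neighborhood of $L$ into $M_i$ such that $h_i:=\Phi_i^*g_i\to h$ uniformly. For large $i$ we have $\rho>Cm_i$, and also $\frac12\delta\le h_i\le2\delta$ on $L$, so that every point of $\Phi_i(\Omega')$ is $\rho$-thick. Theorem~\ref{thm:iso} gives
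\[ |\Omega'|_{h_i}\le\frac{1}{6\sqrt\pi}\big(P_{h_i}(\Omega')+4\pi\rho^2\big)^{3/2}+\frac{m_i}{2}\,P_{h_i}(\Omega'). \]
The volume and perimeter of the fixed region $\Omega'$ are continuous under uniform convergence of the metric. Letting $i\to\infty$, we obtain
\begin{equation}\label{eq:limit}
|\Omega|_h\le|K|_h+f\big(P_h(\Omega)+a\big),
\end{equation}
where $K$, $a$, and $f$ do not depend on $\Omega$.

Now let $\{\Omega_j\}$ be an exhaustion of $N$, and let $A_j=P_h(\Omega_j)$. Then \eqref{eq:limit} applies to $\Omega_j$ for large $j$. Since $|\Omega_j|_h\to\infty$, it forces $A_j\to\infty$, and expanding $f$ gives
\[ |\Omega_j|_h-\frac{A_j^{3/2}}{6\sqrt\pi}\le\frac m2A_j+O\big(A_j^{1/2}\big). \]
Multiplying by $2/A_j$ and letting $j\to\infty$ shows that $\miso(N,h)\le m$. \qed

\begin{remark}
The proof uses less than Cheeger--Gromov convergence. It is enough that each compact subset of a fixed neighborhood of infinity in $N$ has a neighborhood that embeds in $M_i$ for large $i$, with the pulled-back metrics converging uniformly to $h$. Also, a constant sequence in Theorem~\ref{thm:main} recovers the inequality $\miso\le\madm$ for exterior regions \cite{JL,CESY}.
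\end{remark}

\begin{thebibliography}{99}

\bibitem{BF1} L.~Benatti and M.~Fogagnolo, \emph{Isoperimetric sets in nonnegative scalar curvature and their role through various concepts of mass}, arXiv:2305.03643.

\bibitem{BF2} L.~Benatti and M.~Fogagnolo, \emph{An isoperimetric characterization of a new ADM-like mass for $C^0$-asymptotically flat manifolds}, arXiv:2608.27103.

\bibitem{BFM} L.~Benatti, M.~Fogagnolo, and L.~Mazzieri, \emph{On the isoperimetric Riemannian Penrose inequality}, Comm. Pure Appl. Math. \textbf{78} (2025); arXiv:2212.10215.

\bibitem{Bthesis} H.~Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

\bibitem{B} H.~Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{CESY} O.~Chodosh, M.~Eichmair, Y.~Shi, and H.~Yu, \emph{Isoperimetry, scalar curvature, and mass in asymptotically flat Riemannian 3-manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 865--905.

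\bibitem{FST} X.-Q.~Fan, Y.~Shi, and L.-F.~Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{G} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{H} G.~Huisken, \emph{An isoperimetric concept for mass and quasilocal mass}, Oberwolfach Rep. \textbf{3} (2006), 87--88.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{J} J.~Jauregui, \emph{On the lower semicontinuity of the ADM mass}, Comm. Anal. Geom. \textbf{26} (2018), 85--111.

\bibitem{JL} J.~Jauregui and D.~Lee, \emph{Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass}, J. Reine Angew. Math. \textbf{756} (2019), 227--257; arXiv:1602.00732.

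\bibitem{JL2} J.~Jauregui and D.~Lee, \emph{Lower semicontinuity of ADM mass under intrinsic flat convergence}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1903.00916.

\bibitem{K} B.~Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

\bibitem{M} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{W} B.~White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{13} (2000), 665--695.

\end{thebibliography}

\end{document}
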